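\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm,hyperref,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}

\begin{document}

\title{A short proof that $R(3,3,k) = \Theta\big(k^3/(\log k)^2\big)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and elementary proof of the theorem of Andrades, Campos and Morris that
$$R_r(3,\ldots,3,k) = \Theta\bigg( \frac{k^r}{(\log k)^{r-1}} \bigg)$$
for each fixed number of colours $r \ge 2$. Like them, we use the Hefty--Horn--King--Pfender construction, but we count its independent sets with a single sum over the matching number, in place of a structural classification.
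\end{abstract}

\maketitle

\section{Introduction}

Write $R_r(3,\ldots,3,k)$ for the least $n$ such that, however the edges of $K_n$ are coloured with $1,\ldots,r$, there is a triangle in some colour $i < r$ or a copy of $K_k$ in colour $r$. For two colours, Ajtai, Koml\'os and Szemer\'edi~\cite{AKSz} and Kim~\cite{Kim} showed that this number has order $k^2/\log k$. For more colours, Alon and R\"odl~\cite{AR} found the correct power of $k$, and the remaining logarithmic gap was recently closed by Andrades, Campos and Morris~\cite{ACM}. The purpose of this paper is to give a much simpler proof of their two theorems.

\begin{theorem}[Andrades, Campos and Morris]\label{thm:three}
$$R(3,3,k) = \Theta\bigg( \frac{k^3}{(\log k)^2} \bigg).$$
\end{theorem}

\begin{theorem}[Andrades, Campos and Morris]\label{thm:many}
If $r \ge 2$ is fixed, then
$$R_r(3,\ldots,3,k) = \Theta\bigg( \frac{k^r}{(\log k)^{r-1}} \bigg).$$
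\end{theorem}

The upper bounds go back to~\cite{AKSz,AR}. The method of Alon and R\"odl reduces the lower bounds to finding a triangle-free graph in which independent sets are rare, and all of the difficulty lies in the following form of~\cite[Theorem~1.3]{ACM}.

\begin{theorem}\label{thm:graph}
There is a constant $C > 0$ such that, for all large $k$, some triangle-free graph $G$ has the following property. If $v_1,\ldots,v_k$ are chosen uniformly and independently from $V(G)$, then
$$\Pr\big( \{v_1,\ldots,v_k\} \text{ spans no edge of } G \big) \le \bigg( \frac{C \log k}{k} \bigg)^k.$$
\end{theorem}

The graph used in~\cite{ACM} is that of Hefty, Horn, King and Pfender~\cite{HHKP}, which overlays blow-ups of two random graphs. Its analysis there rests on two substantial probabilistic lemmas and a structural lemma, which sorts the $k$-sets into five classes that are then counted separately. Wang~\cite[Lemma~2.1]{Wang} has since given a second proof, which deduces a bound of the same form from Shangguan's count~\cite{Sh} of the independent sets in a $K_4$-free graph built from a generalised hexagon. For two colours, a short proof was found by Harris, Hefty, Horn, King and Pfender~\cite{HHHKP}. In that case the graph has no independent $k$-sets, and the problem of counting them does not arise.

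We also use the construction from~\cite{HHKP}, with parameters of the same order as in~\cite{ACM}; what is new is the analysis. The main point is to count pairs with a common neighbour between two sets of very different sizes, one a constant factor larger than a neighbourhood and the other polylogarithmic. At these sizes a single estimate holds for \emph{all} pairs of sets (Lemma~\ref{lem:closed}), so sets that cluster in a neighbourhood need no separate treatment. The estimate applies to both random graphs at once, which allows us to replace~\cite[Sections~5 and~6]{ACM} by the one-paragraph exposure argument of~\cite{HHHKP,HHKP}. Finally, the five classes give way to one parameter, the size of a largest matching. The resulting proof of Theorem~\ref{thm:graph} uses nothing beyond the union bound and Chernoff's inequality.

Section~\ref{sec:deduce} contains the standard deduction of Theorems~\ref{thm:three} and~\ref{thm:many}. We define $G$ in Section~\ref{sec:construction} and state the lemmas that we need in Section~\ref{sec:outline}. The two lemmas about the random graphs are proved in Sections~\ref{sec:reveal} and~\ref{sec:closed}, and Theorem~\ref{thm:graph} follows in Section~\ref{sec:final}.

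\section{Deducing Theorem~\ref{thm:many} from Theorem~\ref{thm:graph}}\label{sec:deduce}

The arguments in this section are known, and are included for completeness. They give the following bounds, which are uniform in $r$, as in~\cite[Theorem~2.1]{ACM}, and which contain Theorems~\ref{thm:three} and~\ref{thm:many}. We abbreviate $R_r(3,\ldots,3,k)$ to $R_r$, and set $R_1 = k$. All logarithms are natural.

\begin{theorem}\label{thm:uniform}
For some absolute constant $C$, and all $r \ge 2$ and $k \ge C$,
$$k \bigg( \frac{k}{C\log k} \bigg)^{r-1} \le R_r \le k \bigg( \frac{Crk}{\log k} \bigg)^{r-1}.$$
\end{theorem}

For the upper bound we follow Alon and R\"odl~\cite{AR}, using an observation of Sudakov recorded there (see also~\cite{ACM,HW}). We need the classical theorem of Ajtai, Koml\'os and Szemer\'edi~\cite{AKSz}, which plays no part in the lower bound.

\begin{lemma}\label{lem:AKSz}
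There is a constant $c > 0$ such that, for all $d \ge 2$, every triangle-free graph with $n$ vertices and average degree at most $d$ has an independent set of size at least $cn (\log d)/d$.
\end{lemma}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:uniform}]
Set $x = k/\log k$ and $U_r = (r-1)! \, k \, (Cx)^{r-1}$. We show by induction that $R_r \le U_r$, the case $r = 1$ being trivial. Given $r \ge 2$, colour $K_n$, where $n = R_r - 1$, with none of the forbidden cliques. Let $\Gamma$ be the union of the first $r-1$ colours, so that $\alpha(\Gamma) < k$.

For $i < r$, the neighbourhood $N_i(u)$ of a vertex in colour $i$ contains no edge of that colour, so $\Gamma$ has maximum degree at most $d = (r-1)U_{r-1}$. In the same way, $|N_i(u) \cap N_j(v)| \le U_{r-2}$ for distinct $i,j < r$. Each triangle of $\Gamma$ has two edges of different colours. So there are no triangles if $r = 2$, and otherwise there are at most
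$$e(\Gamma) \cdot (r-1)(r-2) U_{r-2} \le \frac{nd^2}{x}.$$

Keep each vertex independently with probability $\theta = x^{1/3}/d \le 1$, and let $n'$, $e'$ and $t'$ count the surviving vertices, edges and triangles. Then
$$\Ex\big[ n' - x^{-1/3} e' - t' \big] \ge \theta n \big( 1 - 1/2 - x^{-1/3} \big) \ge \theta n/4.$$
Take an outcome that attains this bound, and remove a vertex from each triangle. We are left with a triangle-free induced subgraph of $\Gamma$ with at least $\theta n/4$ vertices and average degree at most $2x^{1/3}$. Since $x \ge \sqrt{k}$, Lemma~\ref{lem:AKSz} gives $k > cn (\log k)/(48d)$. Hence $R_r = n + 1 \le Cxd = U_r$ if $C$ is large.
\end{proof}

For the lower bound we use the method of~\cite{AR} in the language of random homomorphisms, as in~\cite{HW,Sawin,Wig}.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:uniform}, assuming Theorem~\ref{thm:graph}]
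Let $G$ be given by Theorem~\ref{thm:graph}, and write the bound there as $\rho^k$. Set $n = \lfloor k \rho^{1-r}/e \rfloor$, and choose maps $f_1,\ldots,f_{r-1} \colon [n] \to V(G)$ uniformly and independently. Give the pair $uv$ the least colour $i$ such that $f_i(u)f_i(v) \in E(G)$, or colour $r$ if there is no such $i$. As $G$ is triangle-free, so is each of the first $r-1$ colours. The expected number of copies of $K_k$ in colour $r$ is at most
$$\binom{n}{k} \rho^{(r-1)k} < \bigg( \frac{en\rho^{r-1}}{k} \bigg)^k \le 1,$$
so some choice of the maps has none. Thus $R_r \ge n + 1 \ge k (e\rho)^{1-r}$.
\end{proof}

\begin{remark}
Pulling $G$ back along a single random map gives, for every $n$, a triangle-free graph on $[n]$ with at most $\rho^k \binom{n}{k}$ independent $k$-sets. When $n \ge k^2/\log k$ this is at most $2^{O(k)} \binom{n (\log k)/k}{k}$, so we also recover~\cite[Theorem~1.3]{ACM} as it is stated there.
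\end{remark}

\section{The construction}\label{sec:construction}

From now on $k$ is large, and asymptotic statements refer to $k \to \infty$. Set
$$q = \bigg\lfloor \frac{k}{80 \log k} \bigg\rfloor, \qquad p = \frac{1}{q}, \qquad m = \big\lfloor 2^{-14} q^2 \big\rfloor \qquad \text{and} \qquad t = \big\lceil (\log k)^2 \big\rceil,$$
and let $A$ and $B$ be independent copies of $G(m,p)$ on the vertex set $[m]$. We call a pair of vertices $x,y \in [m]$, possibly equal, \emph{$A$-closed} if they have a common neighbour in $A$, and \emph{$A$-open} otherwise. Fix a linear order on $\binom{[m]}{2}$, and let $A'$ be the triangle-free graph obtained from $A$ by deleting the last edge of every triangle of $A$. Make the same definitions for $B$.

The graph $G$ has vertex set $[m]^2$, and $(a,b)$ is joined to $(a',b')$ if at least one of the following holds:
\begin{itemize}
\item $aa' \in E(A')$ and the pair $b,b'$ is $B$-open (an edge of \emph{type $A$});
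\item $bb' \in E(B')$ and the pair $a,a'$ is $A$-open (an edge of \emph{type $B$}).
\end{itemize}

\begin{lemma}\label{lem:trianglefree}
For every choice of $A$ and $B$, the graph $G$ contains no triangle.
\end{lemma}

\begin{proof}
In a triangle $uvw$ two edges share a type, so by symmetry suppose that $uv$ and $uw$ have type $A$. The first coordinates of $v$ and $w$ then form an $A$-closed pair, so $vw$ does not have type $B$. All three edges therefore have type $A$, which gives a triangle in $A'$, a contradiction.
\end{proof}

\section{An outline of the proof}\label{sec:outline}

Choose $v_i = (a_i,b_i) \in [m]^2$, for $i \in [k]$, uniformly and independently of each other and of $A$ and $B$. Let $\cI$ be the event that $\{v_1,\ldots,v_k\}$ spans no edge of $G$. Think of the $v_i$ as the edges of a bipartite multigraph. It is unlikely that this multigraph has only small matchings, while a large matching gives $G$ many chances to have an edge. We will balance these two effects.

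\subsection{Matchings and fresh indices}

We look for edges of $G$ between two sets of indices, which we define first.

\begin{definition}
A set $S \subset [k]$ is a \emph{matching} if both $i \mapsto a_i$ and $i \mapsto b_i$ are injective on $S$. We write $\nu$ for the largest size of a matching. An index $i$ is \emph{$A$-fresh} if
$$a_i \ne a_j \ \text{ for all } j < i \qquad \text{and} \qquad b_i \ne b_j \ \text{ for all } j \text{ with } i - t < j < i,$$
and \emph{$B$-fresh} if this holds with $a$ and $b$ exchanged. The sequence $(v_1,\ldots,v_k)$ is \emph{typical} if it has at least $k/6$ $A$-fresh indices or at least $k/6$ $B$-fresh indices.
\end{definition}

Thus the $A$-fresh indices have distinct first coordinates, and those in any interval of $t$ consecutive indices form a matching. Part $(a)$ of the next lemma is a variant of the fact that one of the two projections of a $k$-set is usually large (see~\cite[Lemma~4.1]{HHHKP}).

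\begin{lemma}\label{lem:sequence}
The random sequence $(v_1,\ldots,v_k)$ has the following properties.
\begin{itemize}
\item[$(a)$] It is typical with probability at least $1 - k^{-k}$.
\item[$(b)$] For each $s \in [k]$, we have $\Pr(\nu = s) \le \binom{k}{s} (2s/m)^{k-s}$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that $i$ is neither $A$-fresh nor $B$-fresh. Then either $v_i$ agrees in some coordinate with one of the previous $t-1$ terms, or both $a_i \in \{a_j : j < i\}$ and $b_i \in \{b_j : j < i\}$. Given $v_1,\ldots,v_{i-1}$, this has probability at most $2t/m + (k/m)^2 = k^{-2+o(1)}$. A sequence that is not typical has at least $2k/3$ such indices, which has probability at most $2^k k^{-(4/3 - o(1))k} \le k^{-k}$.

For $(b)$, if $S$ is a largest matching, then each $v_i$ with $i \notin S$ agrees in some coordinate with some $v_j$ with $j \in S$. For a fixed $s$-set $S$, and given $(v_j)_{j \in S}$, these $k - s$ events are independent, and each has probability at most $2s/m$.
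\end{proof}

\subsection{Closed pairs and independent sets}

We need just one pseudorandom property of $A$ and $B$. The two sets in it are arbitrary, and may overlap.

\begin{lemma}\label{lem:closed}
With probability $1 - o(1)$, for all $X,Y \subset [m]$ with $|X| \le q$ and $|Y| \le t$, at most $qt/100$ of the pairs in $X \times Y$ are $A$-closed.
\end{lemma}

Let $\cE$ be the event that this conclusion holds for both $A$ and $B$. The last lemma says that, on this event, every $q$ indices of a matching cost a factor that is exponential in $k$.

\begin{lemma}\label{lem:key}
Fix a typical sequence $(v_1,\ldots,v_k)$. Then, over the choice of $A$ and $B$,
$$\Pr( \cE \cap \cI ) \le \exp\big( - \lfloor p\nu \rfloor k / 20 \big).$$
\end{lemma}

\section{Revealing the edges in order}\label{sec:reveal}

In this section we prove Lemma~\ref{lem:key}. We deleted only the last edge of each triangle in order to use the following argument from~\cite{HHHKP,HHKP}; compare~\cite[Lemma~4.2]{HHHKP}.

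\begin{lemma}\label{lem:reveal}
Fix $H \subset \binom{[m]}{2}$ and $h \ge 0$. The probability that $H$ contains at least $h$ $A$-open pairs, but no edge of $A'$, is at most $e^{-ph}$.
\end{lemma}

\begin{proof}
Reveal $A$ one pair at a time, in the fixed order. Call a pair of $H$ a \emph{trial} if, when we reach it, its ends have no common neighbour in the graph revealed so far. Given the past, each trial is an edge of $A$ with probability $p$, and in that case it is also an edge of $A'$. Every $A$-open pair of $H$ is a trial. The event in the lemma therefore requires the first $\lceil h \rceil$ trials to exist and to be non-edges, which has probability at most $(1-p)^{\lceil h \rceil} \le e^{-ph}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
By symmetry, we may suppose that the set $T$ of $A$-fresh indices has size at least $k/6$. Set $\ell = \lfloor p\nu \rfloor$, and let $S$ be a matching of size $\ell q$, which may intersect $T$. Condition on $B$, so that
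$$H = \big\{ \{a_i,a_j\} : (i,j) \in S \times T, \ a_i \ne a_j, \text{ and the pair } b_i,b_j \text{ is $B$-open} \big\}$$
is a fixed set of pairs. If $\cI$ holds, then $H$ contains no edge of $A'$. By Lemma~\ref{lem:reveal}, and since $p|S| = \ell$, it suffices to show that if $\cE$ holds, then $H$ contains at least $|S|k/20$ $A$-open pairs.

Split $S$ into $\ell$ matchings of size $q$. By cutting $[k]$ into intervals, split $T$ into at most $2k/t$ matchings of size at most $t$. Now apply $\cE$ to the first coordinates of each piece of $S$ and each piece of $T$. Since the pieces are matchings, the number of $(i,j) \in S \times T$ for which $a_i,a_j$ is $A$-closed is at most
$$\ell \cdot \frac{2k}{t} \cdot \frac{qt}{100} = \frac{|S|k}{50}.$$
The same bound holds for the number for which $b_i,b_j$ is $B$-closed. Also, at most $|S|$ pairs have $a_i = a_j$, because $j \mapsto a_j$ is injective on $T$. Discarding these three kinds of pair leaves at least
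$$|S| \bigg( \frac{k}{6} - \frac{k}{25} - 1 \bigg) \ge \frac{|S|k}{10}$$
pairs $(i,j)$, and for each of them $\{a_i,a_j\}$ is an $A$-open member of $H$. No member arises more than twice, since $i \mapsto a_i$ is injective on each of $S$ and $T$. This gives the required $|S|k/20$ pairs.
\end{proof}

\section{Bounding the number of closed pairs}\label{sec:closed}

We will count walks of length two from $X$ to $Y$, treating separately the $t$ middle vertices with the most neighbours in $Y$. Write $d_Y(z)$ for the number of neighbours of $z$ in $Y$ in the graph $A$, and set
$$N(Y) = \big\{ z \in [m] : d_Y(z) \ge 1 \big\} \qquad \text{and} \qquad e(Y,Z) = \sum_{z \in Z} d_Y(z).$$
Each edge contributes at most $2$ to $e(Y,Z)$. We use Chernoff's inequality in the following form: a binomial random variable with mean at most $\mu$ exceeds $2\mu$ with probability at most $e^{-\mu/3}$.

\begin{proof}[Proof of Lemma~\ref{lem:closed}]
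Enlarging the sets if necessary, we need only consider $|X| = q$ and $|Y| = t$. Set $D = 2pm$, so that $D = \Theta(q)$ and $D \le 2^{-13} q$. We claim that, with probability $1 - o(1)$,
\begin{itemize}
\item[$(a)$] every vertex of $A$ has degree at most $D$;
\item[$(b)$] $e(Y,Z) \le 10t$ for all $t$-sets $Y$ and $Z$;
\item[$(c)$] $e(X,N(Y)) \le 6Dt$ for all $q$-sets $X$ and $t$-sets $Y$.
\end{itemize}

By Chernoff's inequality, $(a)$ fails with probability at most $m e^{-D/6} = o(1)$. If $(b)$ fails, then some $2t$ vertices span at least $5t$ edges. Since $m \le k^2$ and $2t^2p = k^{-1+o(1)}$, this has probability at most $m^{2t} (2t^2 p)^{5t} = o(1)$.

For $(c)$, fix $X$ and $Y$, and reveal the pairs that meet $Y$, which determines $N(Y)$. Unless $(a)$ fails, we find at most $Dt$ edges, and $|N(Y)| \le Dt$. In that case at most $qDt$ unrevealed pairs join $X$ to $N(Y)$, so the number of edges among them is binomial with mean at most $Dt$. If this number is at most $2Dt$, then $e(X,N(Y)) \le 2(Dt + 2Dt) = 6Dt$. So the probability that $(a)$ holds and $(c)$ fails is at most
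$$m^{q+t} e^{-Dt/3} = \exp\Big( O(q \log k) - \Theta\big( q (\log k)^2 \big) \Big) = o(1),$$
which proves the claim.

Now suppose that $(a)$--$(c)$ hold. Given $X$ and $Y$, let $Z$ consist of $t$ vertices with the largest values of $d_Y$. By $(b)$, we have $d_Y(z) \le 10$ for every $z \notin Z$. The number of $A$-closed pairs in $X \times Y$ is therefore at most
\[
\sum_{z \in [m]} d_X(z) d_Y(z) \le D \cdot e(Y,Z) + 10 \cdot e(X,N(Y)) \le 70Dt \le \frac{qt}{100}. \qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:graph}}\label{sec:final}

It remains to sum over the value of $\nu$. By K\H{o}nig's theorem, $\nu$ is the covering number $\tau$ that appears in~\cite{ACM}, and a similar sum handles the last of the five classes there~\cite[Lemma~9.5]{ACM}. Here it accounts for every typical sequence.

\begin{proof}[Proof of Theorem~\ref{thm:graph}]
Let the sequence and the graphs $A$ and $B$ all be random. By Lemmas~\ref{lem:sequence} and~\ref{lem:key},
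$$\Pr(\cE \cap \cI) \le k^{-k} + \sum_{s=1}^k \binom{k}{s} \bigg( \frac{2s}{m} \bigg)^{k-s} e^{(1 - ps)k/20}.$$
Since $pk \ge 80 \log k$, we have $(2s/m)^{-s} \le k^{2s} \le e^{psk/40}$. The $s$th term of the sum is thus at most
$$\binom{k}{s} \bigg( \frac{2e^{1/20}}{m} \cdot s e^{-ps/40} \bigg)^k \le \binom{k}{s} \bigg( \frac{40}{pm} \bigg)^k,$$
because $s e^{-ps/40} \le 40/(ep)$ and $2e^{1/20} < e$. As $pm \le k$, it follows that
$$\Pr(\cE \cap \cI) \le 2 \bigg( \frac{80}{pm} \bigg)^k.$$

The event $\cE$ depends only on $A$ and $B$, and $\Pr(\cE) \ge 1/2$ by Lemma~\ref{lem:closed}. We can therefore fix $A$ and $B$ so that, over the choice of $v_1,\ldots,v_k$ alone,
$$\Pr(\cI) \le 4 \bigg( \frac{80}{pm} \bigg)^k \le \bigg( \frac{C \log k}{k} \bigg)^k$$
for an absolute constant $C$, since $pm = \Theta(k/\log k)$. The corresponding graph $G$ is triangle-free by Lemma~\ref{lem:trianglefree}, and the proof is complete.
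\end{proof}

\end{document}
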